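\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\kk}{\textup{k}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pd}{\operatorname{pd}}
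\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Powers beyond projective dimension one]
{Morse resolutions of powers of square-free monomial ideals beyond projective dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 13F55, 05E40; Secondary 13C15, 05C38}
\keywords{monomial ideal, powers of ideals, projective dimension, syzygy graph, cellular resolution, discrete Morse theory}

\begin{abstract}
Let $I$ be a square-free monomial ideal whose first syzygies are generated along the edges of a graph $G$. We show that, over any class of such graphs, the projective dimension of a fixed power $I^r$ with $r\ge2$ is bounded if and only if the lengths of the cycles in the class are bounded. Using discrete Morse theory, we construct cellular resolutions of $I^r$ whose lengths have the optimal order of growth: $r$ for trees, $2^r$ when all cycles are triangles, and $r^{\Theta(r)}$ for every larger bound on the cycles. We also show that every minimal monomial resolution occurs inside the square of an ideal of projective dimension two.
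\end{abstract}

\maketitle

\section{Introduction}

A free resolution of an ideal $I$ records all relations among its generators, so one may hope that it also controls the resolutions of the powers $I^r$. The classical theorems on powers do not address this. Brodmann~\cite{Br}, Kodiyalam~\cite{K93,K00}, and Cutkosky, Herzog and Trung~\cite{CHT} describe the depth, Betti numbers and regularity of $I^r$ for $r\gg0$, but they give no way of passing from the resolution of $I$ to that of a given power.

For monomial ideals the problem has a geometric form. Beginning with Taylor~\cite{T} and with Bayer and Sturmfels~\cite{BS}, resolutions of such ideals have been obtained from cell complexes labeled by monomials. Batzies and Welker~\cite{BW} showed how to shrink these complexes with Forman's discrete Morse theory~\cite{Fo98}, although by Velasco~\cite{Ve} a minimal resolution cannot always be reached.

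Our starting point is the work of Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff~\cite{Morse}. A square-free monomial ideal of projective dimension one has a resolution supported on a tree~\cite{FH}. From this tree they build a Morse complex that supports a minimal resolution of $I^r$, and they deduce that $\pd(I^r)\le r$. They then ask how much of this survives when the tree is replaced by another complex $\Delta$. The question is posed again in \cite[Question~1.1]{Div}: can a complex that supports a resolution of $I^r$, minimal if possible, be defined from $\Delta$?

Beyond trees, the answers in this line of work are expressed in terms of the number $q$ of generators. The extremal ideals of~\cite{Lr} have the largest Betti numbers for given $q$ and $r$. Their powers are resolved in~\cite{EFSS} for $q\le4$ or $r\le2$, and in~\cite{Real} for $r=3$, and \cite{Div} refines the case $r=2$ using divisibility relations. In contrast, the bound $\pd(I^r)\le r$ for trees does not involve $q$. In this paper we determine exactly when a bound of that kind exists, and how large it must be.

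Call a graph $G$ on the minimal generators of $I$ a {\bf syzygy graph} of $I$ if the relations along its edges generate the first syzygy module. The $1$-skeleton of any simplicial complex supporting a resolution of $I$ is an example. The next statement collects our main results.

\begin{theorem}[Theorems \ref{t:blocks}, \ref{t:cycles}, \ref{t:lower} and \ref{t:universal}]\label{main}
Let $I$ be a square-free monomial ideal with syzygy graph $G$, and let $r,s\ge1$ and $c\ge2$.
\begin{enumerate}[\quad\rm(1)]
\item If every block of $G$ has at most $s+1$ vertices, then $I^r$ has a free resolution supported on a CW complex of dimension at most $s+s^2+\dots+s^r$. Apart from its labels, the complex depends only on $G$ and $r$. Some ideal of this kind has $\pd(I^r)\ge s^r+r-1$.
\item If $G$ has no cycle of length greater than $c$, then $I^r$ has a free resolution supported on a CW complex of dimension at most $(r+1)^{2c^2r}$. For $c\ge4$, some ideal of this kind has $\pd(I^r)\ge r!$.
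\end{enumerate}
In the opposite direction:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{2}
\item Every connected graph with a cycle of length $c$ is a syzygy graph of a square-free monomial ideal $I$ with $\pd(I^r)\ge c-2$ for all $r\ge2$.
\item For every monomial ideal $J$ with at least three minimal generators, there is a square-free monomial ideal $I$, minimally resolved by a triangulated polygon, such that every power $I^r$ with $r\ge2$ has a restriction with the same lcm-lattice as $J$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) give the classification at once.

\begin{corollary}\label{c:dichotomy}
For a class $\mathcal G$ of connected graphs, let $p_r(\mathcal G)$ be the supremum of $\pd(I^r)$ over all square-free monomial ideals with a syzygy graph in $\mathcal G$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $p_r(\mathcal G)<\infty$ for all $r$.
\item $p_r(\mathcal G)<\infty$ for some $r\ge2$.
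\item The cycles of the graphs in $\mathcal G$ have bounded length.
\end{enumerate}
\end{corollary}

Part (1) answers the question of~\cite{Morse,Div} affirmatively when minimality is not required. Part (4) answers it negatively when minimality is required, already for triangulated polygons (Corollary~\ref{c:nocell}). We determine the orders of growth in (1) and (2), but we do not determine the exact maxima.

Several of the ideas we use come from elsewhere. Decision trees were linked to topology by Kahn, Saks and Sturtevant~\cite{KSS}, and to Morse matchings by Forman~\cite{Fo00}. The recursion in Section~\ref{s:width} is a bounded search tree in the sense of parameterized algorithms~\cite{DF}; related bounds on collapsibility are due to Lew~\cite{Lew} and to Kim and Lew~\cite{KL}. Holmsen, Kim and Lee~\cite{HKL} relate graph minors to the homology of families of sets with connected intersections, which in our language concerns the case $r=1$. The example behind (3) is a form of the classical failure of Helly-type theorems for piercing by two points (see~\cite{DG}), and it is close to the odd cycles of~\cite{FHV}.

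Section~\ref{s:setup} fixes notation and translates membership in $I^r$ into a system of inequalities. In Section~\ref{s:matchings} we turn any procedure for solving these systems into an acyclic matching. Sections~\ref{s:width} and~\ref{s:cycles} construct the procedures that give the upper bounds. The lower bounds are proved in Section~\ref{s:lower}, and Section~\ref{s:two} treats projective dimension two.

\section{Setup}\label{s:setup}

Throughout, $S=\kk[x_1,\dots,x_n]$ is a polynomial ring over a field, $\NN$ contains $0$, and $[n]=\{1,\dots,n\}$. For $F\subseteq[n]$ we write $\be_F$ for the indicator vector of $F$, and we set $\one=\be_{[n]}$.

\subsection{Resolutions supported on cell complexes}
Let $X$ be a finite CW complex whose cells are labeled by monomials, so that the label of a face divides the label of the cell. We say that $X$ {\bf supports a resolution} of a monomial ideal $J$ if its homogenized cellular chain complex is a free resolution of $J$. In that case $\pd(J)\le\dim X$. For a monomial $w$, let $X_{\le w}$ consist of the cells whose labels divide $w$. The {\bf restriction} $J_{\le w}$ is the ideal generated by the monomials of $J$ that divide $w$.

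A {\bf matching} on a regular CW complex is a set of disjoint pairs, each consisting of a cell and one of its facets. Draw an arrow from each cell to each of its facets, and reverse the arrows of the matched pairs. The matching is {\bf acyclic} if this creates no directed cycle, and {\bf homogeneous} if matched cells have equal labels. Unmatched cells are called {\bf critical}.

\begin{theorem}\label{t:known}
Let $J$ be a monomial ideal.
\begin{enumerate}[\quad\rm(1)]
\item {\rm(\cite[Section 1]{BS})} Let $X$ be a regular CW complex whose vertex labels generate $J$, and label each cell by the lcm of its vertices. Then $X$ supports a resolution of $J$ if and only if every $X_{\le w}$ is empty or acyclic over $\kk$. The resolution is minimal if no cell has the same label as one of its proper faces.
\item {\rm(\cite[Proposition 1.2, Theorem 1.3]{BW})} If such an $X$ supports a resolution of $J$ and $A$ is a homogeneous acyclic matching on $X$, then there is a CW complex $X_A$ supporting a resolution of $J$ whose $i$-cells correspond bijectively to the critical $i$-cells of $X$.
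\item {\rm(\cite[Lemma 4.4]{HHZ})} In a minimal multigraded free resolution of $J$, the summands whose multidegrees divide $w$ form a minimal free resolution of $J_{\le w}$.
\item {\rm(\cite{GPW})} Monomial ideals with isomorphic lcm-lattices have the same total Betti numbers.
\end{enumerate}
\end{theorem}

\subsection{Syzygy graphs}
Let $I$ be generated by square-free monomials $m_v$, indexed by a nonempty finite set $V$. For $i\in[n]$ set
$$Z_i=\{v\in V\mid x_i\nmid m_v\}.$$
Dividing $I$ by a common factor of its generators only shifts the resolutions of its powers, so we may assume, when convenient, that every $Z_i$ is nonempty.

Let $G$ be a graph on $V$. A subset of $V$ is {\bf connected} if it is nonempty and induces a connected subgraph. Each edge $\{u,v\}$ gives a relation between $m_u$ and $m_v$, of multidegree $\lcm(m_u,m_v)$. These relations span the syzygies of multidegree $w$ exactly when $\{v\mid m_v\text{ divides }w\}$ is connected or empty. This set is the intersection of the $Z_i$ with $x_i\nmid w$. Hence $G$ is a syzygy graph of $I$ if and only if
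\begin{equation}\label{e:convex}
\bigcap_{i\in F}Z_i\ \text{ is connected or empty for every }F\subseteq[n].
\end{equation}
For $F=\varnothing$ this says that $G$ is connected.

\begin{example}\label{e:running}
Our running example is the ideal generated by
$$m_0=x_1x_2,\quad m_1=x_2x_3,\quad m_2=x_2x_4,\quad m_3=x_1x_3,\quad m_4=x_1x_4.$$
Here $Z_1=\{1,2\}$, $Z_2=\{3,4\}$, $Z_3=\{0,2,4\}$ and $Z_4=\{0,1,3\}$. By \eqref{e:convex}, the union of the triangles $\{0,1,2\}$ and $\{0,3,4\}$ is a syzygy graph.
\end{example}

\subsection{Blocks and clusters}\label{ss:blocks}
A {\bf block} of a connected graph $G$ is a bridge or a maximal $2$-connected subgraph. A path between two vertices of a block stays in that block.

Fix a root $\rho\in V$. Each block $B$ has a unique vertex $z$ at which all paths from $\rho$ enter $B$. We call $B\ssm\{z\}$ a {\bf cluster}, and we call $z$ the {\bf parent} of each of its vertices. The set $\{\rho\}$ is also a cluster. The clusters are connected and partition $V$. Every edge of $G$ either lies in a cluster or joins a vertex to its parent.

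The parent relation makes $V$ a rooted tree. The words {\bf ancestor} and {\bf descendant} always refer to this tree, and each vertex is its own ancestor. The {\bf height} $h(v)$ is the number of proper ancestors of $v$, and $h(Z)=\min_{v\in Z}h(v)$.

\begin{lemma}\label{l:top}
Let $Z\subseteq V$ be connected.
\begin{enumerate}[\quad\rm(1)]
\item There is a unique cluster $C(Z)$ of height $h(Z)$ such that every vertex of $Z$ has an ancestor in $C(Z)$.
\item If $u$ is an ancestor of $v\in Z$ and $h(u)\ge h(Z)$, then $u\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_0\in Z$ of height $h(Z)$, and let $C$ be its cluster. A path can leave the set of descendants of $C$ only through the parent of $C$, which is not in $Z$. This proves (1). For (2), assume $u\ne v$. The set of proper descendants of $u$ contains $v$ but not $v_0$, and a path can leave it only through $u$.
\end{proof}

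\begin{notation}\label{n:order}
When all $Z_i$ are connected in $G$, we set $C_i=C(Z_i)$ and number the variables so that
$$h(Z_1)\ge h(Z_2)\ge\dots\ge h(Z_n).$$
By Lemma~\ref{l:top}(2),
\begin{equation}\label{e:gate}
\text{if $u\in C_i$ is an ancestor of $v\in Z_j$ and $j\ge i$, then $u\in Z_j$.}
\end{equation}
\end{notation}

In Example~\ref{e:running} with $\rho=0$, we have $C_1=\{1,2\}$, $C_2=\{3,4\}$ and $C_3=C_4=\{0\}$.

\subsection{Powers and demands}
Let $\cN_r$ be the set of $\ba\in\NN^V$ with entry sum $|\ba|=r$. We regard $\ba$ as a multiset of $r$ {\bf points} of $V$, and we write
$$\bm^{\ba}=\prod_{v\in V}m_v^{a_v},\qquad \ba(Z)=\sum_{v\in Z}a_v.$$
A {\bf demand} is a vector $\bd\in\ZZ^n$. An {\bf $r$-solution} of $\bd$ is an element $\ba\in\cN_r$ with $\ba(Z_i)\ge d_i$ for all $i$. The exponent of $x_i$ in $\bm^\ba$ is $r-\ba(Z_i)$. Therefore
\begin{equation}\label{e:demand}
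\bm^\ba\text{ divides }\bx^\bb\iff\ba\text{ is an $r$-solution of }r\one-\bb.
\end{equation}

\section{Acyclic matchings}\label{s:matchings}

All our matchings come from procedures that decide whether a demand has a solution. What matters is not the running time of the procedure, but the number of times it hears the answer ``yes''.

\begin{definition}
For $i\in[n]$ and $k\in\NN$, the {\bf question} $(i,k)$ asks whether $d_i>k$. An {\bf $r$-search} for $I$ is a finite decision tree that examines an unknown demand $\bd$ through such questions and then accepts or rejects it. It must accept exactly when $\bd$ has an $r$-solution.

In a run of the search, a question is {\bf positive} if it is asked and answered ``yes''. The {\bf cost} of the search is the largest number of positive questions in an accepting run.
\end{definition}

A search may use the sets $Z_i$ freely, since only $\bd$ is unknown.

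\begin{theorem}[{\bf Resolutions from searches}]\label{t:search}
If $I$ has an $r$-search of cost $f$, then $I^r$ has a free resolution supported on a CW complex of dimension at most $f$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We construct a cubical resolution. For $\bb\in\{0,\dots,r\}^n$ and $F\subseteq[n]$ such that $\bx^{\bb-\be_F}$ is a monomial of $I^r$, let $(\bb,F)$ denote the cube in $\mathbb R^n$ with opposite corners $\bb-\be_F$ and $\bb$. It has dimension $|F|$, and we label it by $\bx^\bb$. These cubes form a complex $X$.

Let $w$ be a monomial, and let $\mathbf c$ be its exponent vector with all entries larger than $r$ replaced by $r$. Then $X_{\le w}$ is the union of the boxes $[\bb,\mathbf c]$ with $\bb\le\mathbf c$ and $\bx^\bb\in I^r$. It is empty or star-shaped about $\mathbf c$. By Theorem~\ref{t:known}(1), $X$ supports a resolution of $I^r$.

\medskip\noindent
{\bf Step 2.} We partition the cells. Fix $\bb$, and run the search on the demands $\bd_F=r\one-\bb+\be_F$. By \eqref{e:demand}, the search accepts $\bd_F$ exactly when $(\bb,F)$ is a cell. Let $\omega(F)$ be the sequence of answers. A {\bf class} consists of all cells with the same $\bb$ and the same $\omega(F)$.

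The answer to $(i,k)$ does not depend on $F$ unless $k=r-b_i$, and in that case it is ``yes'' exactly when $i\in F$. Hence each class has the form
$$\{(\bb,F)\mid F^+\subseteq F\subseteq[n]\ssm F^-\},$$
where $F^+$ and $F^-$ collect the indices $i$ for which $(i,r-b_i)$ was answered ``yes'' and ``no'', respectively. In particular $|F^+|\le f$.

\medskip\noindent
{\bf Step 3.} We match within each class. If $F^+\cup F^-\ne[n]$, choose $j\notin F^+\cup F^-$, and match $(\bb,F)$ with $(\bb,F\cup\{j\})$ for all $F$ in the class with $j\notin F$. Otherwise the class is the single cell $(\bb,F^+)$, which is left critical. This gives a homogeneous matching whose critical cells have dimension at most $f$.

\medskip\noindent
{\bf Step 4.} We prove acyclicity. Along an arrow the label stays the same or is replaced by a proper divisor, so $\bb$ is constant on a directed cycle. Order the sequences $\omega(F)$ lexicographically, with ``no'' before ``yes''. If $F'\subseteq F$, then $\bd_{F'}\le\bd_F$, and so $\omega(F')\le\omega(F)$. Matched cells lie in the same class. Thus a directed cycle lies in a single class.

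Within that class, $|F\ssm\{j\}|$ is constant along reversed arrows and drops along all others. The reversed arrows alone form no cycle, so there is no directed cycle. Theorem~\ref{t:known}(2) now completes the proof.
\end{proof}

\section{Powers of ideals of bounded width}\label{s:width}

The bound for graphs with small blocks holds under a hypothesis that does not mention graphs.

\begin{definition}
The ideal $I$ has {\bf width at most $s$} if the variables can be numbered so that, for each $i$, the ideal obtained from $I$ by setting $x_1=\dots=x_{i-1}=1$ and $x_i=0$ is generated by at most $s$ monomials.
\end{definition}

Equivalently, there are sets $T_i\subseteq Z_i$ with $|T_i|\le s$ and the following property:
\begin{equation}\label{e:width}
\text{for each $v\in Z_i$, some $u\in T_i$ lies in every $Z_j$ with $j\ge i$ that contains $v$.}
\end{equation}

\begin{proposition}\label{p:width}
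If $I$ has width at most $s$, then it has an $r$-search of cost at most $s+s^2+\dots+s^r$.
\end{proposition}

\begin{proof}
Set $f_r=1+s+\dots+s^r$. By induction on $r\ge0$ we construct an $r$-search with at most $f_r$ positive questions in every run, and at most $f_r-1$ in every accepting run.

Ask $(1,0),(2,0),\dots$ until an answer is ``yes''. If this never happens, accept. Otherwise let $(i,0)$ be the positive question. If $r=0$, reject.

Suppose $r\ge1$. For $u\in V$, let $\chi_u\in\{0,1\}^n$ be the indicator vector of $\{j\mid u\in Z_j\}$. For each $u\in T_i$ in turn, run the $(r-1)$-search on $\bd-\chi_u$. Each of its questions is equivalent to a question about $\bd$. Accept as soon as one of these runs accepts, and reject if none does.

If $\bd-\chi_u$ has an $(r-1)$-solution, then adding the point $u$ gives an $r$-solution of $\bd$. Conversely, an $r$-solution of $\bd$ has a point $v\in Z_i$. Replace $v$ by the vertex $u$ given by \eqref{e:width}. The inequalities with $j\ge i$ are preserved, and those with $j<i$ hold because $d_j\le0$. Thus $\bd-\chi_u$ has an $(r-1)$-solution, and the search is correct.

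There are at most $1+sf_{r-1}=f_r$ positive questions. If the last of the inner runs accepts, there are at most $f_r-1$.
\end{proof}

\begin{example}
In Example~\ref{e:running}, take $T_1=\{1,2\}$, $T_2=\{3,4\}$ and $T_3=T_4=\{0\}$. To test whether $x_1x_2x_3x_4\in I^2$, we run the $2$-search on $\bd=(1,1,1,1)$. The first positive question has index $1$, and we try the vertex $1$. This leaves the demand $(0,1,1,0)$, whose first positive question has index $2$. Trying the vertex $3$ leaves $(0,0,1,-1)$, which is rejected. Trying the vertex $4$ leaves the zero demand. The search has found the product $m_1m_4$ after three positive questions.
\end{example}

\begin{theorem}[{\bf Graphs with small blocks}]\label{t:blocks}
Let $s\ge1$, and let $G$ be a connected graph whose blocks have at most $s+1$ vertices. For each $r\ge1$ there is a CW complex of dimension at most $s+s^2+\dots+s^r$ which, suitably labeled, supports a free resolution of $I^r$ for every square-free monomial ideal $I$ with syzygy graph $G$.
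\end{theorem}

\begin{proof}
We adapt the extremal ideals of~\cite{Lr}, which correspond to complete graphs. Let $R$ be the polynomial ring with a variable $y_Z$ for each connected set $Z\subseteq V$. Let $\mathcal E_G\subseteq R$ be generated by the monomials $\epsilon_v=\prod_{Z\not\ni v}y_Z$ for $v\in V$.

Number the variables as in Notation~\ref{n:order}. By Lemma~\ref{l:top} and \eqref{e:gate}, the sets $T_i=Z_i\cap C_i$ satisfy \eqref{e:width}. Clusters have at most $s$ vertices, so $\mathcal E_G$ has width at most $s$. By Proposition~\ref{p:width} and Theorem~\ref{t:search}, a CW complex of the stated dimension supports a resolution of $\mathcal E_G^r$.

Now let $I$ have syzygy graph $G$, and assume that its sets $Z_i$ are nonempty. They are connected, so the map $R\to S$ with $y_Z\mapsto\prod_{Z_i=Z}x_i$ sends $\epsilon_v$ to $m_v$. This map first sets some variables equal to $1$, which is exact on multigraded modules. It then sends the remaining variables to nonconstant monomials with disjoint supports, which is flat. Applying it to the labels therefore gives a resolution of $I^r$.
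\end{proof}

For $s=1$ the graph is a tree, and we recover the bound $\pd(I^r)\le r$ of~\cite{Morse}.

\section{Syzygy graphs without long cycles}\label{s:cycles}

A graph without long cycles can have arbitrarily large blocks, as the complete bipartite graphs $K_{2,N}$ show. A search can then no longer try every vertex of a cluster. Instead it will locate the points of a solution gradually, using the connectedness of all the intersections in \eqref{e:convex}.

\begin{theorem}[{\bf Main Theorem}]\label{t:cycles}
Let $c\ge2$, and let $I$ be a square-free monomial ideal with a syzygy graph $G$ that has no cycle of length greater than $c$. For every $r\ge1$, the ideal $I^r$ has a free resolution supported on a CW complex of dimension at most $(r+1)^{2c^2r}$.
\end{theorem}

In this section we assume these hypotheses, take all $Z_i$ nonempty, and use Notation~\ref{n:order}. Set $t=(c-1)^2+1$.

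\begin{lemma}\label{l:rank}
There is a function $\lambda\colon V\to[t]$ that attains its minimum at a unique vertex on each connected subset of a cluster.
\end{lemma}

\begin{proof}
We first show that a path in a block has at most $t$ vertices. This is clear for a bridge. In a $2$-connected block, the ends of the path lie on a common cycle $Q$. The vertices of $Q$ cut the path into at most $c-1$ segments. Each segment is an edge of $Q$ or forms a cycle with an arc of $Q$, so it has at most $c-1$ edges.

Now choose a depth-first spanning tree of each cluster, and let $\lambda(v)$ be the number of vertices on the path in this tree from its root to $v$. Then $\lambda(v)\le t$. Let $W$ be a connected subset of the cluster, and let $v\in W$ minimize $\lambda$. In a depth-first tree, every edge of the cluster that leaves the subtree rooted at $v$ ends at a vertex with a smaller value of $\lambda$ than $v$. Hence $W$ lies in that subtree, and $v$ is the only minimizer.
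\end{proof}

A {\bf region} is a nonempty set of the form
$$W=C_i\cap Z_i\cap Z_{j_1}\cap\dots\cap Z_{j_k},\qquad k\ge0.$$
Regions are connected. This is clear if $C_i=\{\rho\}$. Otherwise $C_i=B\ssm\{z\}$ for a block $B$. The set $Z_i\cap Z_{j_1}\cap\dots\cap Z_{j_k}$ is connected by \eqref{e:convex} and does not contain $z$, and its paths between vertices of $B$ stay in $B$.

The {\bf proxy} $p(W)$ of a region is its unique vertex with the least value of $\lambda$. A {\bf state} is a list $(W_1,\dots,W_m)$ of regions with $0\le m\le r$. It expresses the guess that $m$ of the points of a solution lie in these regions, one in each.

\begin{proof}[Proof of Theorem~\ref{t:cycles}]
By Theorem~\ref{t:search} it suffices to construct an $r$-search of cost at most $(r+1)^{2c^2r}$. Steps 1--3 describe the search, Steps 4 and 5 prove it correct, and Step 6 bounds its cost.

\medskip\noindent
{\bf Step 1.} We find the part of $G$ that matters for $\bd$. Write $C\preceq C'$ if the vertices of the cluster $C'$ have an ancestor in the cluster $C$. This is a partial order on clusters. For $i=1,\dots,n$ in turn, ask $(i,0)$, unless $C_i\preceq C$ for some cluster $C$ already chosen. If the answer is ``yes'', choose $C_i$. The chosen clusters are called {\bf anchors}.

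The heights of the $C_i$ do not increase, so the anchors are pairwise incomparable. By Lemma~\ref{l:top}(1), the sets $Z_i$ that produced them are pairwise disjoint. If there are more than $r$ anchors, then $\bd$ has no $r$-solution and we reject. Otherwise we continue, knowing that
\begin{equation}\label{e:anchor}
d_j>0\ \Longrightarrow\ C_j\preceq C\text{ for some anchor }C.
\end{equation}

Call a vertex a {\bf gate} if it is $\rho$ or a proper ancestor of the vertices of some anchor. Let $L$ be the set of gates that share their cluster with another gate.

We claim that $|L|\le2r$. Assign to $u\in L$ the nonempty set of anchors whose vertices are proper descendants of $u$. Incomparable gates receive disjoint sets. If $u'\in L$ is a proper descendant of $u$, then the set of $u'$ is strictly contained in the set of $u$, because another gate in the cluster of $u'$ contributes a further anchor. A family of distinct nonempty subsets of an $r$-element set, any two of them nested or disjoint, has at most $2r-1$ members. This proves the claim.

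\medskip\noindent
{\bf Step 2.} We define the {\bf sweep} of a state $(W_1,\dots,W_m)$ with respect to a vector $y\in\{0,\dots,r\}^L$. Start with the multiset $\ba$ consisting of the proxies $p(W_1),\dots,p(W_m)$. The sweep adds gates to $\ba$ one at a time.

At any moment, a gate $u$ is {\bf open} if $u\notin L$, or if $u\in L$ and
\begin{equation}\label{e:open}
\begin{split}
&\#\{\text{proxies that are proper descendants of }u\}\\
&\qquad+\#\{\text{added gates that are descendants of }u\}<y_u,
\end{split}
\end{equation}
where both counts are with multiplicity. The sweep repeats the following three instructions.
\begin{enumerate}[\quad\rm(a)]
\item Ask $(1,\ba(Z_1)),(2,\ba(Z_2)),\dots$ until an answer is ``yes''. If none is, the sweep {\bf succeeds}. Otherwise call the index $i$ of this positive question {\bf violated}.
\item If $|\ba|=r$, or if $Z_i\cap C_i$ contains no open gate, the sweep {\bf fails}.
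\item Otherwise add to $\ba$ the first open gate of $Z_i\cap C_i$, in a fixed order of $V$.
\end{enumerate}
A sweep has at most $r+1$ positive questions. Since $\ba$ only grows, the violated indices form a nondecreasing sequence. If a sweep succeeds, then $\bd$ has an $r$-solution, obtained by adding arbitrary points to $\ba$.

\medskip\noindent
{\bf Step 3.} We assemble the search. If the sweep of a state fails, the {\bf successors} of the state are obtained by choosing a violated index $i$ and doing one of the following:
\begin{itemize}
\item replace one region $W_k$ by $W_k\cap Z_i$, provided this set is nonempty and $p(W_k)\notin Z_i$;
\item append the region $C_i\cap Z_i$, provided $m<r$.
\end{itemize}
There are at most $r(r+1)$ successors. Both operations increase $\sum_k\lambda(p(W_k))$, and this sum is at most $rt$. So a chain of successors that starts at the empty state has at most $rt$ steps.

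For each $y\in\{0,\dots,r\}^L$, sweep the empty state, then its successors, then their successors, and so on. Accept as soon as a sweep succeeds. Reject if all sweeps fail.

\medskip\noindent
{\bf Step 4.} Suppose that $\bd$ has an $r$-solution. We must show that some sweep succeeds. Choose an $r$-solution $\ba^*$ for which the sum of the heights of its points is least. Then
\begin{equation}\label{e:gates}
\text{every proper ancestor of a point of $\ba^*$ is a gate.}
\end{equation}
Indeed, let $u$ be a proper ancestor of a point $v$. Moving $v$ to $u$ does not give a solution, so there is an index $j$ with $d_j>0$, $v\in Z_j$ and $u\notin Z_j$. By Lemma~\ref{l:top}, $h(Z_j)>h(u)$, and $C_j$ consists of proper descendants of $u$. By \eqref{e:anchor}, $u$ is a gate.

From now on let $y_u$ be the number of points of $\ba^*$ that are proper descendants of $u$. Call a state $(W_1,\dots,W_m)$ {\bf correct} if the points of $\ba^*$ can be listed as $v_1,\dots,v_r$ with $v_k\in W_k$ for $k\le m$. The empty state is correct, and chains of successors are finite. It therefore suffices to prove the following.

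\begin{claim}
If the sweep of a correct state fails, then the state has a correct successor.
\end{claim}

\noindent
{\bf Step 5.} We prove the Claim. Suppose that the sweep fails and that no successor is correct. By the definition of successors, every violated index $i$ satisfies
\begin{align}
v_k\in Z_i\ \Longrightarrow\ p(W_k)\in Z_i&\qquad\text{for }k\le m,\label{e:one}\\
v_k\notin Z_i\cap C_i&\qquad\text{for }k>m.\label{e:two}
\end{align}

We show by induction that the gates added so far can be paired with distinct indices $k>m$, so that a gate paired with $k$ is a proper ancestor of $v_k$. At the same time we show that the sweep does not fail at the next violated index. This will be the desired contradiction.

At the start there is nothing to pair. Assume that such a pairing is given and that instruction (a) finds the violated index $i$. Each gate $g$ added so far lies in some $C_j$ with $j\le i$. Hence $h(g)\ge h(Z_i)$, and if $g$ is paired with $k$ and $v_k\in Z_i$, then $g\in Z_i$ by \eqref{e:gate}.

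Together with \eqref{e:one}, this shows that the points $v_k$ with $k\le m$ or with $k$ paired contribute at most $\ba(Z_i)$ to $\ba^*(Z_i)$. But $\ba^*(Z_i)\ge d_i>\ba(Z_i)$. So there is an unpaired index $k>m$ with $v_k\in Z_i$. In particular $|\ba|<r$.

Let $u$ be the ancestor of $v_k$ in $C_i$. It lies in $Z_i$ by \eqref{e:gate}, it is a proper ancestor by \eqref{e:two}, and it is a gate by \eqref{e:gates}. If $u$ is the only gate of $C_i$, then it is open, the sweep adds it, and we pair it with $k$.

Otherwise all gates of $C_i$ belong to $L$. Let $u'$ be any of them. For $l\le m$, the vertices $v_l$ and $p(W_l)$ lie in one cluster, so they have the same proper ancestors. If an added gate $g$ is paired with $l$, then $h(g)\ge h(u')$, so $v_l$ is a proper descendant of $u'$ exactly when $g$ is a descendant of $u'$. Comparing \eqref{e:open} with the definition of $y_{u'}$, we obtain
$$u'\text{ is open}\iff u'\text{ is a proper ancestor of $v_l$ for some unpaired }l>m.$$
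Thus $u$ is open and the sweep does not fail. Moreover, whichever open gate the sweep adds can be paired with a new index. This completes the induction and proves the Claim.

\medskip\noindent
{\bf Step 6.} We count the positive questions in an accepting run. Step 1 has at most $r$. There are at most $(r+1)^{2r}$ vectors $y$. For each of them the number of sweeps is at most
$$\sum_{k=0}^{rt}\big(r(r+1)\big)^k\le\big(r(r+1)+1\big)^{rt}\le(r+1)^{2rt}.$$
Hence the cost is at most
$$r+(r+1)^{2r+2rt+1}\le(r+1)^{2r(t+2)}\le(r+1)^{2c^2r},$$
where the last inequality holds because $t+2\le c^2$ for $c\ge2$.
\end{proof}

The Auslander--Buchsbaum formula turns this into a bound on depth.

\begin{corollary}[{\bf The depth of $S/I^r$}]
Under the hypotheses of Theorem~\ref{t:cycles}, if $I\ne S$, then
$$\operatorname{depth}(S/I^r)\ge n-1-(r+1)^{2c^2r}.$$
\end{corollary}

\section{Sharpness of the bounds}\label{s:lower}

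To build examples we prescribe the sets $Z_i$. A list $\cZ=(Z_1,\dots,Z_n)$ of subsets of $V$ defines the ideal $I(\cZ)$ generated by the monomials $m_v=\prod_{Z_i\not\ni v}x_i$. We say that $\cZ$ is {\bf convex} in $G$ if it satisfies \eqref{e:convex}. A multiset $\ba$ {\bf pierces} $\cZ$ if $\ba(Z_i)\ge1$ for all $i$. The list $\cZ$ is {\bf $r$-critical} if it cannot be pierced by $r$ points, but every proper sublist can.

\begin{lemma}\label{l:shift}
Suppose that $Z_i=\{v\}$ for some $i$, and let $w$ be a monomial with all exponents at most $r$. Then for all $k\ge0$,
$$(I^{r+k})_{\le wm_v^k}=m_v^k\,(I^r)_{\le w}.$$
In particular $\pd(I^{r+k})\ge\pd(I^r)$.
\end{lemma}

\begin{proof}
If $\ba\in\cN_{r+k}$ and $\bm^\ba$ divides $wm_v^k$, then comparing exponents of $x_i$ gives $r+k-a_v\le r$. So $a_v\ge k$, and the equality follows. For the last statement, take $w=(x_1\cdots x_n)^r$ and apply Theorem~\ref{t:known}(3).
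\end{proof}

\begin{lemma}\label{l:critical}
Let $G$ be a connected graph with an $r$-critical convex list of $\ell$ sets. Then $G$ is a syzygy graph of a square-free monomial ideal $I$ with $\pd(I^{r'})\ge\ell-1$ for all $r'\ge r$.
\end{lemma}

\begin{proof}
Append to the list all singletons and all edges of $G$. It remains convex. Let $I$ be the ideal it defines. Because of the singletons, the $m_v$ are minimal generators, and $G$ is a syzygy graph of $I$.

Let $w=(x_1\cdots x_\ell)^{r-1}(x_{\ell+1}\cdots x_n)^r$, where the first $\ell$ variables belong to the original list. By \eqref{e:demand} and criticality, $x_iw\in I^r$ for each $i\le\ell$, while no multiple of $w$ by a monomial in the other variables lies in $I^r$. Hence $I^r:w=(x_1,\dots,x_\ell)$ is an associated prime of $S/I^r$, and $\pd(I^r)\ge\ell-1$. Now apply Lemma~\ref{l:shift}.
\end{proof}

In this proof the edge variables ensure that, for each edge $\{u,v\}$, no third generator divides $\lcm(m_u,m_v)$. So in all the examples below, the edges of $G$ give a \emph{minimal} generating set of the first syzygies.

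\begin{theorem}[{\bf Lower bounds}]\label{t:lower}
Let $r,s\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item Some square-free monomial ideal $I$ with $\pd(I^r)\ge s^r+r-1$ has a syzygy graph whose blocks have $s+1$ vertices.
\item Some square-free monomial ideal $I$ with $\pd(I^r)\ge r!$ has a syzygy graph with no cycle of length greater than $4$.
\item Every connected graph with a cycle of length $c$ is a syzygy graph of a square-free monomial ideal $I$ with $\pd(I^k)\ge c-2$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we apply Lemma~\ref{l:critical}.

(1) Let $G$ consist of disjoint cliques $P_1,\dots,P_r$ of size $s$ and a vertex $\rho$ adjacent to all others. Take the sets $P_i$, together with the sets $V\ssm\tau$ for all $s^r$ transversals $\tau$ of $P_1,\dots,P_r$. Each intersection of these sets contains $\rho$ or lies in a clique, so the list is convex.

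A multiset of $r$ points that meets every $P_i$ is a transversal $\tau$, and it misses $V\ssm\tau$. If $V\ssm\tau$ is omitted, then $\tau$ pierces the remaining sets. If $P_i$ is omitted, then $\rho$ and one point from each other $P_j$ pierce the remaining sets. Thus the list is $r$-critical, and it has $s^r+r$ members.

(2) For $i\in[r]$, let $P_i$ be a star with center $z_i$ and leaves $v_{i1},\dots,v_{ir}$. Let $G$ consist of these disjoint stars and a vertex $\rho$ adjacent to all others. A cycle of $G$ lies in some $P_i\cup\{\rho\}$, and each of its edges contains $\rho$ or $z_i$. So it has length at most $4$. Consider the sets
$$P_i,\qquad Q_j=\{\rho,v_{1j},\dots,v_{rj}\},\qquad V\ssm\{v_{1\sigma(1)},\dots,v_{r\sigma(r)}\},$$
for $i,j\in[r]$ and all permutations $\sigma$ of $[r]$.

An intersection that involves no $P_i$ contains $\rho$. One that involves $P_i$ together with another $P_{i'}$ or some $Q_j$ has at most one element. Any other intersection involving $P_i$ contains $z_i$. So the list is convex.

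A multiset of $r$ points that meets all $P_i$ and all $Q_j$ has the form $\{v_{1\sigma(1)},\dots,v_{r\sigma(r)}\}$. It misses the set indexed by $\sigma$ and meets all the others. Thus the list cannot be pierced by $r$ points, and an $r$-critical sublist must contain all $r!$ sets indexed by permutations. These all contain $\rho$, so the sublist has at least $r!+1$ members.

(3) Let $\ell=2N+1$ be the odd number in $\{c-1,c\}$. Cut the given cycle into $\ell$ consecutive paths. Attach the remaining vertices one at a time, each to a part containing one of its neighbors. This partitions $V$ into connected sets $V_k$, $k\in\ZZ/\ell$, with $V_k$ adjacent to $V_{k+1}$. Set
$$Z_k=V_k\cup V_{k+1}\cup\dots\cup V_{k+N-1}.$$
Since $N<\ell/2$, an intersection of cyclic intervals of length $N$ is an interval or empty. So the list is convex.

Each vertex lies in $N$ of the $2N+1$ sets, so two points cannot pierce the list. One point of $V_{k-1}$ and one point of $V_{k+N}$ pierce all sets except $Z_k$. Thus the list is $2$-critical, and $\ell-1\ge c-2$.
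\end{proof}

A graph whose cycles are all triangles has blocks with at most three vertices. Combining Theorems~\ref{t:blocks}, \ref{t:cycles} and~\ref{t:lower}, we obtain the order of growth for every bound on the cycles.

\begin{corollary}[{\bf The projective dimension of $I^r$}]
Let $p(c,r)$ be the largest value of $\pd(I^r)$ among square-free monomial ideals having a syzygy graph with no cycle of length greater than $c$. Then
\begin{gather*}
p(2,r)=r,\qquad 2^r+r-1\le p(3,r)\le 2^{r+1}-2,\\
r!\le p(c,r)\le(r+1)^{2c^2r}\quad\text{for }c\ge4.
\end{gather*}
\end{corollary}

\section{Powers of ideals of projective dimension two}\label{s:two}

Once long cycles are allowed, the powers can be as complicated as arbitrary monomial ideals. By a triangulated polygon we mean a triangulation of a convex polygon by noncrossing diagonals.

\begin{construction}\label{construct}
Let $J$ be a square-free monomial ideal with minimal generators $g_1,\dots,g_N$, where $N\ge3$. Take a polygon with the $4N$ vertices
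$$p_1,u_1,p_2,u_2,\dots,p_{2N},u_{2N}$$
in cyclic order, with indices read modulo $2N$. Let $\Delta$ be any triangulation of it that contains all the triangles $\{u_{k-1},p_k,u_k\}$. Let $I$ be the ideal defined by the following sets, with one variable for each:
\begin{enumerate}[\quad\rm(a)]
\item the $2N$ {\bf arcs} $A_k=\{p_k,u_k,p_{k+1},\dots,u_{k+N-2},p_{k+N-1}\}$;
\item for each variable $y$ of the ring of $J$, the set $V\ssm\{p_k\mid 1\le k\le N,\ y\text{ divides }g_k\}$, whose variable we again call $y$;
\item the nonempty faces of $\Delta$.
\end{enumerate}
\end{construction}

\begin{theorem}[{\bf Universality}]\label{t:universal}
In Construction~\ref{construct}, the complex $\Delta$ supports a minimal free resolution of $I$, so $\pd(I)=2$. For every $r\ge2$ there is a monomial $w_r$ such that $(I^r)_{\le w_r}$ has the same lcm-lattice as $J$, and becomes $J$ when the variables in {\rm(a)} and {\rm(c)} are set to $1$.
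\end{theorem}

Polarization preserves lcm-lattices, so this also proves Theorem~\ref{main}(4) when $J$ is not square-free.

\begin{proof}
{\bf Step 1.} We resolve $I$. Each arc has fewer than half of the vertices of the polygon. Hence an intersection of arcs is empty or a path on the boundary. Intersecting such a path, or $V$, with sets of type (b) deletes only vertices $p_k$. Since $u_{k-1}$ and $u_k$ are adjacent, the result is connected or empty. An intersection that involves a set of type (c) is a face. So the list is convex in the $1$-skeleton of $\Delta$.

The complex $\Delta$ is built from a triangle by repeatedly adding a vertex whose link is an edge. An induced subcomplex is therefore built by repeatedly adding a vertex whose link is a simplex or empty, and so its components are contractible. Thus every $\Delta_{\le w}$ is empty or contractible.

If $\tau$ is a nonempty proper face of $\sigma$, then the variable of $\tau$ divides the label of $\sigma$ but not the label of $\tau$. By Theorem~\ref{t:known}(1), $\Delta$ supports a minimal resolution of $I$.

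\medskip\noindent
{\bf Step 2.} We restrict the square. Let $w_2$ have exponent $1$ in each arc variable and exponent $2$ in every other variable. By \eqref{e:demand}, a product $\bm^\ba$ with $\ba\in\cN_2$ divides $w_2$ exactly when $\ba$ meets all $2N$ arcs.

Each $p_k$ lies in $N$ arcs, and each $u_k$ lies in $N-1$ arcs. Hence both points of $\ba$ are of the form $p_k$, and no arc contains both. This happens exactly for the pairs $\{p_k,p_{k+N}\}$. So $(I^2)_{\le w_2}$ is generated by the monomials
$$M_k=m_{p_k}m_{p_{k+N}},\qquad 1\le k\le N.$$

\medskip\noindent
{\bf Step 3.} We compare lcm-lattices. Let $\nu_k$ be the product of the variables of the faces that contain $p_k$ or $p_{k+N}$. No face contains two of the vertices $p_l$, so
$$M_k=\mu\, g_k\prod_{l\in[N]\ssm\{k\}}\nu_l,$$
where $\mu$ is a monomial in the variables of (a) and (c) that does not depend on $k$. For $E\subseteq[N]$ with $|E|\ge2$ we get
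$$\lcm(M_k\mid k\in E)=\mu\,\nu_1\cdots\nu_N\,\lcm(g_k\mid k\in E).$$
Thus $M_l$ divides $\lcm(M_k\mid k\in E)$ if and only if $g_l$ divides $\lcm(g_k\mid k\in E)$. The same holds for $|E|=1$, because the $g_k$ are minimal generators. So the two lcm-lattices are isomorphic.

This proves the theorem for $r=2$. For $r>2$, set $w_r=w_2m_{p_1}^{r-2}$ and apply Lemma~\ref{l:shift}.
\end{proof}

\begin{corollary}\label{c:nocell}
There is a square-free monomial ideal $I$, minimally resolved by a triangulated polygon, such that no power $I^r$ with $r\ge2$ has a minimal free resolution supported on a CW complex.
\end{corollary}

\begin{proof}
By~\cite{Ve}, there is a square-free monomial ideal $J$ whose minimal resolution is not supported on a CW complex. Let $I$ be given by Construction~\ref{construct}, and suppose that $X$ supports a minimal resolution of $I^r$. By Theorem~\ref{t:known}(3), $X_{\le w_r}$ supports a minimal resolution of $(I^r)_{\le w_r}$.

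Setting the variables in (a) and (c) to $1$ gives a resolution of $J$ supported on $X_{\le w_r}$. By Theorem~\ref{t:known}(4) its ranks are the Betti numbers of $J$. So it is minimal, a contradiction.
\end{proof}

Up to a common factor, the ideals of~\cite{Morse} are the square-free Cohen--Macaulay ideals of height two. Our last result shows that the Cohen--Macaulay property gives no control in the next height.

\begin{corollary}
For every monomial ideal $J$ with at least three minimal generators, there is a square-free monomial ideal $I'$ of height three such that $S/I'$ is Cohen--Macaulay and every power $(I')^r$ with $r\ge2$ has a restriction with the same lcm-lattice as $J$.
\end{corollary}

\begin{proof}
Polarize $J$, let $I\subseteq S$ be as in Construction~\ref{construct}, and obtain $I'$ by adding all square-free monomials of degree $n-2$. Then $I'$ has height at least three.

Consider the complex $\Gamma=\{F\subseteq[n]\mid\bx^{\one-\be_F}\in I\}$. By Hochster's formula \cite[Corollary~1.40]{MS}, the inequality $\pd(I)\le2$ holds exactly when all links in $\Gamma$ have zero homology in degrees at least $2$. All $Z_i$ are nonempty, so $\Gamma$ contains every vertex, and the complex of $I'$ is obtained from $\Gamma$ by adding edges. This creates no homology in degrees at least $2$ in any link. Hence $\pd(S/I')\le3$, and $S/I'$ is Cohen--Macaulay with $I'$ of height three.

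Finally, the entries of the demand belonging to $w_r$ sum to $2N+(r-2)N=rN$ over the arc variables. A generator of $I$ omits at most $N$ arc variables, and a new generator omits at most $2<N$. So no product involving a new generator divides $w_r$, and $((I')^r)_{\le w_r}=(I^r)_{\le w_r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} E.~Batzies and V.~Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. \textbf{543} (2002), 147--168.

\bibitem{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{Br} M.~Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. \textbf{86} (1979), 35--39.

\bibitem{Real} T.~Chau, A.~M.~Duval, S.~Faridi, T.~Holleben, S.~Morey, and L.~M.~\c{S}ega, \emph{Realizing resolutions of powers of extremal ideals}, arXiv:2502.09585.

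\bibitem{Morse} S.~M.~Cooper, S.~El Khoury, S.~Faridi, S.~Mayes-Tang, S.~Morey, L.~M.~\c{S}ega, and S.~Spiroff, \emph{Morse resolutions of powers of square-free monomial ideals of projective dimension one}, J. Algebraic Combin. \textbf{55} (2022), 1085--1122.

\bibitem{Lr} S.~M.~Cooper, S.~El Khoury, S.~Faridi, S.~Mayes-Tang, S.~Morey, L.~M.~\c{S}ega, and S.~Spiroff, \emph{Simplicial resolutions of powers of square-free monomial ideals}, Algebr. Comb. \textbf{7} (2024), 77--107.

\bibitem{Div} S.~M.~Cooper, S.~El Khoury, S.~Faridi, S.~Morey, L.~M.~\c{S}ega, and S.~Spiroff, \emph{Cellular resolutions of second powers of square-free monomial ideals with divisibility relations}, arXiv:2605.22280.

\bibitem{CHT} S.~D.~Cutkosky, J.~Herzog, and N.~V.~Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{118} (1999), 243--261.

\bibitem{DG} L.~Danzer and B.~Gr\"unbaum, \emph{Intersection properties of boxes in $\mathbb R^d$}, Combinatorica \textbf{2} (1982), 237--246.

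\bibitem{DF} R.~G.~Downey and M.~R.~Fellows, \emph{Parameterized complexity}, Springer, New York, 1999.

\bibitem{EFSS} S.~El Khoury, S.~Faridi, L.~M.~\c{S}ega, and S.~Spiroff, \emph{The Scarf complex and Betti numbers of powers of extremal ideals}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem{FH} S.~Faridi and B.~Hersey, \emph{Resolutions of monomial ideals of projective dimension $1$}, Comm. Algebra \textbf{45} (2017), 5453--5464.

\bibitem{Fo98} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{Fo00} R.~Forman, \emph{Morse theory and evasiveness}, Combinatorica \textbf{20} (2000), 489--504.

\bibitem{FHV} C.~A.~Francisco, H.~T.~H\`a, and A.~Van Tuyl, \emph{Associated primes of monomial ideals and odd holes in graphs}, J. Algebraic Combin. \textbf{32} (2010), 287--301.

\bibitem{GPW} V.~Gasharov, I.~Peeva, and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

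\bibitem{HHZ} J.~Herzog, T.~Hibi, and X.~Zheng, \emph{Dirac's theorem on chordal graphs and Alexander duality}, European J. Combin. \textbf{25} (2004), 949--960.

\bibitem{HKL} A.~F.~Holmsen, M.~Kim, and S.~Lee, \emph{Nerves, minors, and piercing numbers}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8755--8779.

\bibitem{KSS} J.~Kahn, M.~Saks, and D.~Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica \textbf{4} (1984), 297--306.

\bibitem{KL} M.~Kim and A.~Lew, \emph{Complexes of graphs with bounded independence number}, Israel J. Math. \textbf{249} (2022), 83--120.

\bibitem{K93} V.~Kodiyalam, \emph{Homological invariants of powers of an ideal}, Proc. Amer. Math. Soc. \textbf{118} (1993), 757--764.

\bibitem{K00} V.~Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem{Lew} A.~Lew, \emph{Collapsibility of simplicial complexes of hypergraphs}, Electron. J. Combin. \textbf{26} (2019).

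\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math., vol.~227, Springer, New York, 2005.

\bibitem{T} D.~Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\bibitem{Ve} M.~Velasco, \emph{Minimal free resolutions that are not supported by a CW-complex}, J. Algebra \textbf{319} (2008), 102--114.

\end{thebibliography}

\end{document}
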